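\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\MSbar}{\overline{\mbox{MS}}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Six dimensional ultraviolet completion of the $\CP(N)$ $\sigma$ model to all loop orders at large $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} The four $\beta$-functions of the six dimensional completion of the $\CP(N)$ $\sigma$ model are known at two loops. We determine the terms with the highest power of $N$ in each of them, and in the three field anomalous dimensions, at {\em every} loop order in the $\MSbar$ scheme, keeping the full dependence on the four coupling constants. The result is a closed formula whose expansion has a non-zero radius of convergence. It reproduces the corresponding terms of the two loop $\beta$-functions and three loop anomalous dimensions, and we record the new three loop terms of the non-gauge $\beta$-functions. We also obtain the four critical $\beta$-function slopes at $O(1/N)$ as functions of the spacetime dimension, and an all orders expression for the $O(1/N)$ $\beta$-function of six dimensional scalar Quantum Electrodynamics (QED).

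\section{Introduction.}

A Wilson-Fisher fixed point can often be described by several Lagrangians, each renormalizable in a different even dimension. The best studied example is the $O(N)$ model, which is continued above four dimensions by a cubic scalar theory, \cite{FGK,FGKT}. The analogue for the $\CP(N)$ $\sigma$ model was proposed by Khachatryan and renormalized at one loop in \cite{Kh}. It contains $N$ complex scalars $\phi$, a neutral scalar $\sigma$ and a photon with a four derivative kinetic term, and it has four coupling constants. Gracey then computed its $\beta$-functions at two loops and its field anomalous dimensions at three loops, \cite{G20}. The latter also fix the three loop gauge $\beta$-function. Both articles matched their results to the $O(1/N)$ exponents of Vasil'ev and Nalimov, \cite{VN}.

Later progress has concerned the two sub-theories. The cubic $O(N)$ theory is known to five loops, \cite{KP,BGKS}, and six dimensional scalar QED to four loops, \cite{G24}. As far as we know nothing beyond \cite{G20} is available when the photon and $\sigma$ are both active. In particular no three loop term involving the photon has been given for the three non-gauge $\beta$-functions. Nor can such terms be read off from known large $N$ exponents. The critical $\beta$-function slopes have not been computed, as was noted in \cite{G20}, and an exponent at one fixed point does not in any case determine a function of four couplings.

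In this article we compute all seven renormalization group functions at the first subleading order in $1/N$, for arbitrary values of the couplings. This gives every term of order $N^{L-1}$ at $L$ loops, which is the highest power of $N$ present when $L\geq2$. The main result is (\ref{master})--(\ref{rgf}). From it we obtain the $O(1/N)$ mixing matrix of the four dimension six operators in $d$ dimensions, (\ref{Xi}). Terms with fewer powers of $N$ are not determined, so this is not a complete three loop renormalization.

The method combines established ideas. Summing bubble chains in minimal subtraction goes back to \cite{PP}, and has been applied to four dimensional theories with several couplings in \cite{FJJ,ADSTW,ABD}. We avoid individual multiloop graphs by using the operator product expansion in a background field, \cite{NSVZ}. Related uses of large momentum expansions can be found in \cite{CR} for the two dimensional $\CP(N)$ model and in \cite{Br} for $d$-dimensional QED. Only one loop integrals are then needed, and the calculation can be followed by hand.

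In section 2 we reduce the counterterms to one dimensional integrals, whose integrands are computed in section 3. Section 4 contains the renormalization group functions, their comparison with earlier work and the critical slopes. Section 5 discusses what remains open.

\section{Background.}

We work in Euclidean space with $d=6-2\epsilon$. The Lagrangian is, \cite{Kh},
\begin{equation}
L = \overline{D_\mu\phi}\,D_\mu\phi+\frac12(\partial_\mu\sigma)^2+\frac14(\partial_\mu F_{\nu\rho})^2+g_2\sigma\bar\phi\phi+\frac{g_3}{6}\sigma^3+\frac{g_4}{2}\sigma F_{\mu\nu}F_{\mu\nu}
\label{lag}
\end{equation}
where $D_\mu=\partial_\mu+ig_1A_\mu$. A flavour sum and a covariant gauge fixing term with parameter $\alpha$ are understood. The couplings are labelled and normalized as in \cite{G20}, so that from now on a factor of $(4\pi)^{3/2}$ is absorbed in each. The $d$-dimensional $\beta$-functions are $-\epsilon g_i+\beta_i$, and the anomalous dimension of a field is added to its canonical dimension.

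Rescaling $A_\mu$ and $\sigma$ so that they couple to $\phi$ with unit strength gives
\begin{gather}
L=\overline{D_\mu\phi}\,D_\mu\phi+\sigma\bar\phi\phi+\frac{N}{(4\pi)^3}\sum_{i=1}^4u_iO_i~,\qquad
O_i=\left(\tfrac14(\partial F)^2,\ \tfrac12(\partial\sigma)^2,\ \tfrac16\sigma^3,\ \tfrac12\sigma F^2\right),\nonumber\\
u_1=\frac{1}{Ng_1^2}~,\qquad u_2=\frac{1}{Ng_2^2}~,\qquad u_3=\frac{g_3}{Ng_2^3}~,\qquad u_4=\frac{g_4}{Ng_1^2g_2}~.
\label{udef}
\end{gather}
We write $n_i=(0,2,3,1)$ for the number of $\sigma$ fields in $O_i$. The map (\ref{udef}) does not involve $\epsilon$, so minimal subtraction is the same scheme in both sets of variables. After integrating out $\phi$ the action is proportional to $N$. The expansion in $1/N$ at fixed $u_i$ is therefore the loop expansion in the force fields $\sigma$ and $A_\mu$, and its first correction consists of the $L$ loop graphs with $L-1$ closed $\phi$ loops.

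At leading order the only divergence is the heat kernel pole of $N\,\Tr\ln(-D^2+\sigma)$, which is $N\sum_ib_iO_i/((4\pi)^3\epsilon)$. Setting the $\MSbar$ scale $\mu$ to unity, the leading order bare couplings are
\begin{equation}
v_i=u_i-\frac{b_i}{\epsilon}~,\qquad b_i=\left(-\frac1{30},\ \frac16,\ 1,\ -\frac16\right).
\end{equation}
The next order is $\Gamma_1=\frac12\Tr\ln H$, where $H$ is the second functional derivative of the leading order action with respect to the force fields. Since the gauge group is abelian, $H$ is transverse in its photon indices in any background. So $\Gamma_1$ does not depend on $\alpha$ and we use the Landau gauge.

All non-analytic dependence on the force field loop momentum $p$ will enter through the massless bubble,
\begin{equation}
B_0(p)=\frac{\Gamma(2-\frac d2)\Gamma^2(\frac d2-1)}{(4\pi)^{d/2}\Gamma(d-2)}(p^2)^{d/2-2}\equiv-\frac{p^2\,t}{(4\pi)^3}~.
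\end{equation}
Thus $t\propto(p^2)^{-\epsilon}$ and $t=1/(6\epsilon)+O(1)$. The combinations
\begin{equation}
K_1=v_1-\frac{t}{d-1}~,\quad K_2=v_2+t~,\quad K_3=v_3+2(d-3)t~,\quad K_4=v_4-t~,\quad z=(d-6)t
\label{Kdef}
\end{equation}
are finite as $\epsilon\to0$. Using $t$ as the integration variable we have
\begin{gather}
\int_{|p|>\Lambda}\frac{d^dp}{(2\pi)^d}\frac{f}{(p^2)^3}=\frac{I[f]}{(4\pi)^3}~,\qquad I[f]=\rho\int_0^{t(\Lambda)}dt\,f~,\nonumber\\
\rho=\frac{\Gamma(4-2\epsilon)}{\Gamma(1+\epsilon)\Gamma(1-\epsilon)\Gamma(2-\epsilon)\Gamma(3-\epsilon)}
=3\left[1-\frac76\epsilon-\frac{11}{12}\epsilon^2+\left(2\zeta_3-\frac{19}{24}\right)\epsilon^3+\ldots\right].
\label{rho}
\end{gather}
Here and below everything is understood order by order in perturbation theory.

We can now isolate the poles of $\Gamma_1$. The kernel $H$ is finite. At non-exceptional external momenta the poles therefore come only from $|p|>\Lambda$, however $p$ is routed, where $\Lambda$ is large compared with all background scales. In this region each $\phi$ loop has a large momentum expansion, \cite{Sm}. It is the sum of a hard part, in which the integrand is Taylor expanded in the background fields and their momenta, and a soft part, in which a $\phi$ line carries low momentum. Terms of dimension greater than six give convergent integrals. Those of dimension less than six give power divergent integrals, which have no poles in dimensional regularization.

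The hard part of dimension six defines four functions $f_i$ through
\begin{equation}
\Gamma_1^{\rm hard}=\frac{1}{(4\pi)^3}\sum_iI[f_i]\int d^dx\,O_i~.
\label{fdef}
\end{equation}
A term with two soft lines has dimension at least eight. A term with one soft line is that line closed on the $O(1/N)$ self-energy of $\phi$, because the self-energy is the derivative of $\Gamma_1$ with respect to the $\phi$ propagator. By background gauge invariance the logarithmically divergent part of the self-energy is
\begin{equation}
\Sigma=\frac1N\left(I[m_\phi]\,(-D^2+\sigma)+I[m]\,\sigma\right),
\label{mdef}
\end{equation}
which defines $m_\phi$ and $m$. Let $\cK$ denote the pole part. With $\phi_0=Z_\phi^{1/2}\phi$ and $\sigma_0=Z_m\sigma$ in (\ref{udef}),
\begin{equation}
Z_\phi=1-\frac{\cK I[m_\phi]}{N}~,\qquad Z_m=1-\frac{\cK I[m]}{N}~.
\end{equation}
The first structure in (\ref{mdef}) vanishes on closing the line, by the equation of motion. The soft part and the graph containing these counterterms then add up to $(I[m]-\cK I[m])\,\sigma\langle\bar\phi\phi\rangle$, where the expectation value is that of one flavour. Applying $\sigma\,\delta/\delta\sigma$ to the leading order pole shows that $\sigma\langle\bar\phi\phi\rangle$ has the pole $\sum_in_ib_iO_i/((4\pi)^3\epsilon)$. So the counterterm $\delta_i/N$ to be added to $v_i$ is given by
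\begin{equation}
\delta_i=-\cK\left(I[f_i]+\frac{n_ib_i}{\epsilon}\left(I[m]-\cK I[m]\right)\right).
\end{equation}
The bare coupling is $u_{i0}=Z_m^{-n_i}(v_i+\delta_i/N)$. In this product the terms in $\cK I[m]/\epsilon$ cancel, leaving
\begin{equation}
u_{i0}=v_i-\frac1N\,\cK I[\hat f_i]+O\!\left(\frac1{N^2}\right),\qquad \hat f_i=f_i-n_iv_im~.
\label{bare}
\end{equation}

\section{Large momentum expansion.}

It remains to compute $m_\phi$, $m$ and $f_i$. We set $p^2=1$ where no confusion can arise and omit the factors of $N$ and $(4\pi)^3$ in $H$. A background plane wave has momentum $q$, and $\kappa=p\cdot q$. For a transverse photon wave $F^2=2q^2|A|^2$ and $(\partial F)^2=2q^4|A|^2$.

The hard parts will be written as
\begin{equation}
\int_0^\infty\frac{T\,dT}{(4\pi T)^{d/2}}\int_0^1dx\,e^{-Ty}\,W~,\qquad y=x(1-x)~,
\end{equation}
with $W$ a polynomial in $T$ and $y$. A monomial $T^ny^k$ gives $B_0\,[n,k]$, where Euler's integrals imply
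\begin{equation}
[0,0]=1~,\qquad[n+1,0]=-2(d-3-2n)[n,0]~,\qquad[n+1,k+1]=\left(n+2-\tfrac d2\right)[n,k]~.
\label{brk}
\end{equation}

We begin with the diagonal elements of $H$. Let $\hat k_\mu=-iD_\mu$ and $G_p=((\hat k+p)^2+\sigma)^{-1}$. The $\phi$ loop contributes $-B$ to the $\sigma\sigma$ element, where $B=\Tr\,G_0G_p$. For the photon, transversality means that only the trace $\Pi=-\Tr\,G_0J_\mu G_pJ_\mu$ is needed, where $J=2\hat k+p$. The seagull tadpole has no hard part. We use
\[
J_\mu G_pJ_\mu=\tfrac12\{J^2,G_p\}-\tfrac12[J_\mu,[J_\mu,G_p]]~,\qquad J^2=2G_0^{-1}+2G_p^{-1}-4\sigma-p^2
\]
and drop further tadpoles. This gives
\begin{equation}
\Pi=B+2S-2E~,\qquad S=\Tr\,\sigma\{G_0,G_p\}~,\qquad E=\Tr\,[\hat k_\mu,G_0][\hat k_\mu,G_p]~.
\label{Pi}
\end{equation}

For constant $\sigma$ and no gauge field, $W=e^{-\sigma T}$ gives $B=B_0(1+4\sigma)^{(d-3)/2}$, and $\Pi=(1+4\sigma)B$. The $\sigma\sigma$ kernel and the kernel of each of the $d-1$ transverse photon modes are then
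\begin{align}
H_\sigma&=v_2+v_3\sigma+t(1+4\sigma)^{(d-3)/2}=K_2+K_3\sigma+\ldots~,\nonumber\\
H_A&=v_1+2v_4\sigma-\frac{t}{d-1}(1+4\sigma)^{(d-1)/2}=K_1+2K_4\sigma+\ldots~.
\label{const}
\end{align}
The self-energy of $\phi$ at momentum $k$ is the integral over $p$ of
\[
\frac{d-1}{H_A}-\frac{1}{(p+k)^2+\sigma}\left[\frac{1}{H_\sigma}+\frac{4(k^2-(k\cdot p)^2)}{H_A}\right].
\]
Expanding to first order in $k^2$ and $\sigma$ and comparing with (\ref{mdef}) we find
\begin{equation}
m_\phi=\frac{d-4}{dK_2}-\frac{4(d-1)}{dK_1}~,\qquad
m=\frac{4}{dK_2}+\frac{K_3}{K_2^2}+\frac{4(d-1)}{dK_1}-\frac{2(d-1)K_4}{K_1^2}~.
\label{mres}
\end{equation}

For a general background we use the worldline representation, \cite{St,Sch}. In it $W_B$ is the Gaussian average of $\exp(-\int\sigma-i\oint A)$ over closed paths parametrized by $0\leq\xi\leq1$. The Green's function is $\cG=|\xi-\xi'|(1-|\xi-\xi'|)$, with $\cG''=2\delta(\xi-\xi')-2$. The insertions of $\pm p$ at $\xi=0$ and $\xi=x$ shift the path by $iTp\,\chi(\xi)$, where $\chi(\xi)=\cG(\xi,0)-\cG(\xi,x)$ is a triangular wave taking values uniformly in $[-y,y]$. At second order in the background
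\begin{equation}
W_B=\frac12\left\langle\left[T^2|\sigma|^2-T|A|^2\cG''+T^2|p\cdot A|^2\chi'(\xi)\chi'(\xi')\right]{\cal E}\right\rangle,\qquad
{\cal E}=e^{-Tq^2\cG-T\kappa(\chi(\xi)-\chi(\xi'))}
\end{equation}
where the brackets denote integration over $\xi$ and $\xi'$. The moments required are
\[
\langle\cG\rangle=\frac16~,\quad\langle\cG^2\rangle=\frac1{30}~,\quad\langle\chi^2\rangle=\frac{y^2}{3}~,\quad\langle\chi^4\rangle=\frac{y^4}{5}~,\quad\langle\cG\,\chi(\xi)\chi(\xi')\rangle=-\frac{y^2(1+2y)}{90}~,
\]
the last of which follows from the Fourier series of $\cG$. After integrating by parts in the third term of $W_B$ they give
\begin{align}
\langle{\cal E}\rangle&=1-\tfrac16Tq^2+\tfrac13T^2\kappa^2y^2+\ldots~,\nonumber\\
\langle\cG''{\cal E}\rangle&=\tfrac13Tq^2-\tfrac23T^2\kappa^2y^2-\tfrac1{30}T^2q^4+\tfrac2{45}T^3q^2\kappa^2y^2(3+y)-\tfrac4{45}T^4\kappa^4y^4+\ldots~,\nonumber\\
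\langle\chi'\chi'{\cal E}\rangle&=\tfrac23Tq^2y^2-\tfrac1{15}T^2q^4y^2(1+2y)+\tfrac4{45}T^3q^2\kappa^2y^4+\ldots~.
\end{align}
For $S$ one factor of $\sigma$ sits at an insertion, where $\chi=\pm y$. Its second order term is $-2T|\sigma|^2\langle{\cal E}\rangle$ with $\xi'$ held at that point. In $E$ each commutator is already of first order in the background, so with $G(k)=1/(k^2+\sigma)$
\[
E=-\int\frac{d^dk}{(2\pi)^d}\left[q^2|\sigma|^2+4F_{\mu\nu}F^*_{\mu\rho}k_\nu(k+p)_\rho\right]\prod_\pm G(k\pm\tfrac12q)\,G(k+p\pm\tfrac12q)~.
\]
This is a Gaussian integral once we write
\[
\prod_\pm G(k\pm\tfrac12q)=\int_0^\infty dT_1\,T_1e^{-T_1(k^2+\sigma)}\left[1-\tfrac14T_1q^2+\tfrac16T_1^2(k\cdot q)^2+\ldots\right].
\]
Averaging over the direction of $p$ we arrive at
\begin{align}
W_B&=e^{-\sigma T}\left[1-\left(\frac{T^2}{12}-\frac{T^3y^2}{3d}\right)F^2\right]-\left[\frac{T^3}{12}-\frac{T^4y^2}{6d}\right](\partial\sigma)^2\nonumber\\
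&\quad+\left[\frac{T^3}{120}-\frac{T^4(9y^2+8y^3)}{180d}+\frac{4T^5y^4}{45d(d+2)}\right](\partial F)^2~,\nonumber\\
W_S&=2\sigma e^{-\sigma T}\left[1-\left(\frac{T^2}{12}-\frac{T^3y^2}{3d}\right)F^2\right]+\left[\frac{T^2}{3}-\frac{4T^3y^2}{3d}\right](\partial\sigma)^2~,\nonumber\\
W_E&=-e^{-\sigma T}\left[2Ty-\frac{4T^2y^2}{d}\right]F^2-T^2y\,(\partial\sigma)^2\nonumber\\
&\quad+\left[\frac{T^2(y+4y^2)}{6}-\frac{T^3(y^2+8y^3)}{3d}+\frac{8T^4y^4}{3d(d+2)}\right](\partial F)^2~.
\end{align}
Let $s_F$, $s_4$, $s_2$ and $s_1$ be the coefficients of $F^2$, $\sigma F^2$, $(\partial\sigma)^2$ and $(\partial F)^2$ in $B/B_0$, and let $\pi_F$, $\pi_4$, $\pi_2$ and $\pi_1$ be those in $\Pi/B_0$. Then (\ref{brk}) and (\ref{Pi}) give
\begin{align}
s_F&=-\frac{(d-3)(d-4)^2}{2d}~,&\pi_F&=-\frac{(d-3)(d-4)(d+4)}{2d}~,\nonumber\\
s_4&=-\frac{(d-3)(d-4)(d-5)(3d-20)}{3d}~,&\pi_4&=-\frac{(d-3)(d-4)(3d^2-5d-68)}{3d}~,\nonumber\\
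s_2&=\frac{(d-3)(d-5)(5d^2-46d+80)}{6d}~,&\pi_2&=\frac{(d-1)(d-3)Q}{6d}~,\nonumber\\
s_1&=-\frac{(d-3)(d-5)(d-6)Q}{36d(d+2)}~,&\pi_1&=-\frac{(d-3)(d-6)P}{36d(d+2)}~,
\label{spi}
\end{align}
where $Q=5d^2-30d+16$ and $P=5d^3+17d^2-266d+496$.

We also need the part of $H$ which is linear in a varying background. By Furry's theorem only the $\sigma\sigma\sigma$ and $\sigma AA$ vertices occur. For incoming momenta $k_1$, $k_2$, $k_3$ and Feynman parameters with $\alpha_0+\alpha_1+\alpha_2=1$ define
\[
\cT_n[h]=\int_0^\infty\frac{T^{n+1}dT}{(4\pi T)^{d/2}}\int d\alpha_1d\alpha_2\,h\,e^{-T(\alpha_0\alpha_1k_1^2+\alpha_0\alpha_2k_2^2+\alpha_1\alpha_2k_3^2+\sigma)}~.
\]
The $\sigma\sigma\sigma$ vertex is $V_\sigma=v_3+2\cT_1[1]$. For photons with momenta $k_1$, $k_2$ and transverse polarizations $e_1$, $e_2$, the tree, triangle and seagull graphs give
\begin{gather}
V_A=\cC\,e_1\cdot e_2-\cA\,(e_1\cdot k_2)(e_2\cdot k_1)~,\nonumber\\
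\cA=-2v_4+8\cT_1[\alpha_1\alpha_2]~,\qquad\cC=-2v_4\,k_1\cdot k_2+4\cT_0[1]-2B_0(k_3)~,
\label{vert}
\end{gather}
where $\cC$ will only be needed at $\sigma=0$.

Suppose first that the soft leg is a $\sigma$. We take $k_{1,2}=\frac12q\pm p$ and $\alpha_{1,2}=\frac12x(1\pm w)$ with $|w|\leq1$. Expanding in $q$ and symmetrizing under $x\to1-x$ gives
\[
2\cT_n[1]=B_0\left([n,0]-q^2\left(\tfrac16[n+1,0]-\tfrac14[n+1,1]\right)+\tfrac16\kappa^2[n+2,2]\right),
\]
while $B_0(k_3)$ has no hard part. To the order needed,
\begin{gather}
V_\sigma=K_3+\tfrac1{12}(d-3)t\left[(5d-22)q^2+(d-6)(d-8)\kappa^2\right],\qquad\cA=-2K_4+\tfrac13z~,\nonumber\\
\cC=2K_4-\tfrac12K_4q^2-\tfrac1{12}t\left[(5d-6)q^2+(d-4)(d-6)\kappa^2\right],\nonumber\\
\sum_{e_1,e_2}|V_A|^2=(d-1)\cC^2-(q^2-\kappa^2)(\cC^2+2\cA\cC)~.
\label{softs}
\end{gather}
The propagators are $D_\sigma=1/(p^2K_2)$ and $D_A=1/(p^4K_1)$. Define
\begin{equation}
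\lambda_1=\frac{z}{2(d-1)K_1}~,\qquad\lambda_2=-\frac{z}{2K_2}~,\qquad\ell_i=\lambda_i(d-4+\lambda_i)~.
\end{equation}
Since $dt/d\ln p^2=-\epsilon t$, we have $d\ln K_i/d\ln p^2=-\lambda_i$ and $d\lambda_i/d\ln p^2=\lambda_i(\lambda_i-\epsilon)$. Therefore, after angular averaging,
\begin{equation}
\prod_\pm D_\sigma(p\pm\tfrac12q)=\frac{1}{K_2^2}\left[1+\frac{2\ell_2-d+2}{2d}q^2\right],\qquad
\prod_\pm D_A(p\pm\tfrac12q)=\frac{1}{K_1^2}\left[1+\frac{\ell_1-d+2}{d}q^2\right].
\label{props}
\end{equation}
These vertices contribute $-\frac14|\sigma|^2\int_p(D_\sigma D_\sigma V_\sigma^2+D_AD_A\sum|V_A|^2)$ to $\Gamma_1$.

Suppose next that the soft leg is a photon. We take $k_1=p$, $k_2=q$, $e_2=A$, $\alpha_1=1-x$ and $\alpha_2=xw$ with $0\leq w\leq1$. The exponent in $\cT_n$ becomes $-T[y+yw(2\kappa+q^2)+x^2w(1-w)q^2+\sigma]$. With $\cA_0=z-2K_4$ the expansion of (\ref{vert}) is
\begin{gather}
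\cA=\cA_0+z\left[\tfrac23(d-4)\kappa+\tfrac1{12}(5d-16)q^2+\tfrac14(d-4)(d-8)\kappa^2+2(d-3)\sigma\right],\nonumber\\
\cC=\kappa\cA+q^2\cB~,\qquad\cB=z\left[\tfrac13+\tfrac16(d-8)\kappa\right].
\label{softa}
\end{gather}
That $\cC-\kappa\cA$ is divisible by $q^2$ is required by gauge invariance and checks the expansion. This vertex contributes $-\frac12\int_pD_A(p)D_\sigma(p+q)\sum|V_A|^2$, where
\begin{gather}
\sum_{e_1}|V_A|^2=\cA^2\left(\kappa^2|A|^2+q^2|p\cdot A|^2\right)+2\cA\cB\,\kappa q^2|A|^2+\cB^2q^4\left(|A|^2-|p\cdot A|^2\right),\nonumber\\
D_\sigma(p+q)=\frac{1}{K_2}\left[1+(2\kappa+q^2)(\lambda_2-1)+2\kappa^2\left(2-(3+\epsilon)\lambda_2+2\lambda_2^2\right)\right].
\label{softa2}
\end{gather}

We can now assemble (\ref{fdef}). The function $f_3$ comes from the $\sigma^3$ term of $\frac12\ln H_\sigma+\frac12(d-1)\ln H_A$. The other three come from $\frac12\int_p(D_A\Pi-D_\sigma B)$ together with (\ref{softs})--(\ref{softa2}). For $f_4$ the propagators are taken in the constant background (\ref{const}). The result is
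\begin{align}
f_1&=r_1+2t\left[\frac{s_1}{K_2}-\frac{\pi_1}{K_1}\right],\nonumber\\
f_2&=r_2+t\left[\frac{s_2}{K_2}-\frac{(d-2)(d-3)(d-4)K_3}{2dK_2^2}-\frac{\pi_2}{K_1}+\frac{(d-1)(d-2)K_4}{K_1^2}\right],\nonumber\\
f_3&=r_3+2(d-3)t\left[\frac{2(d-5)(d-7)}{K_2}-\frac{3(d-5)K_3}{K_2^2}-\frac{2(d-1)(d-5)}{K_1}+\frac{6(d-1)K_4}{K_1^2}\right],\nonumber\\
f_4&=r_4+t\left[\frac{s_4}{K_2}-\frac{s_FK_3}{K_2^2}-\frac{\pi_4}{K_1}+\frac{2\pi_FK_4}{K_1^2}\right],
\label{fres}
\end{align}
where
\begin{align}
r_1&=-\frac{1}{d(d+2)K_1K_2}\Big\{\cA_0^2\left[16\lambda_2^2+(6d-44)\lambda_2-2(d-6)\right]\nonumber\\
&\qquad\qquad+4\cA_0z\left[(3d-10)\lambda_2+d^2-10d+22\right]+\tfrac13(7d^2-45d+74)z^2\Big\}~,\nonumber\\
r_2&=\frac{(d-2-2\ell_2)K_3^2}{4dK_2^2}+\frac{(d-1)(3d-6-2\ell_1)K_4^2}{dK_1^2}~,\qquad
r_3=\frac{K_3^3}{K_2^3}+\frac{8(d-1)K_4^3}{K_1^3}~,\nonumber\\
r_4&=\frac{\cA_0}{dK_1K_2}\left[\cA_0\left(\frac{K_3}{K_2}+\frac{2K_4}{K_1}\right)-4(d-3)z\right].
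\end{align}
The explicit factors of $t$ in (\ref{fres}) are singular at $d=6$. Since $H$ is finite they must cancel against the soft part. Eliminating $v_i$ from (\ref{bare}) with (\ref{Kdef}) we indeed find that the coefficient of each of the fourteen structures vanishes at $d=6$, leaving
\begin{align}
\hat f_1&=r_1+\frac{(d-3)z}{18d(d+2)}\left[\frac{P}{K_1}-\frac{(d-5)Q}{K_2}\right],\nonumber\\
\hat f_2&=r_2-2K_2m+\frac{z}{6d}\bigg[\frac{5d^3-56d^2+187d-208}{K_2}-\frac{3(d^2-3d+4)K_3}{K_2^2}\nonumber\\
&\hspace{3.6cm}-\frac{(d-1)(5d^2-15d+16)}{K_1}+\frac{6d(d-1)K_4}{K_1^2}\bigg],\nonumber\\
\hat f_3&=r_3-3K_3m+\frac{2(d-3)z}{d}\left[\frac{2(d^2-6d-1)}{K_2}-\frac{3dK_3}{K_2^2}-\frac{2(d^2-1)}{K_1}\right],\nonumber\\
\hat f_4&=r_4-K_4m+\frac{z}{6d}\bigg[-\frac{2(3d^3-38d^2+153d-202)}{K_2}+\frac{3(d^2-5d+8)K_3}{K_2^2}\nonumber\\
&\hspace{3.4cm}+\frac{2(3d^3-8d^2-45d+134)}{K_1}-\frac{6(d^2+d-8)K_4}{K_1^2}\bigg].
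\label{fhat}
\end{align}

\section{Results.}

The integrands (\ref{mres}) and (\ref{fhat}) are finite as $\epsilon\to0$ when $t-1/(6\epsilon)$ is held fixed. Replacing the upper limit of $I$ by $1/(6\epsilon)$ therefore leaves its poles unchanged, and we do so from now on. Setting $t=\tau/(6\epsilon)$ and $U_i=u_i-b_i(1-\tau)/\epsilon$ turns (\ref{Kdef}) into
\begin{equation}
K_1=U_1-\frac{\tau}{15(d-1)}~,\quad K_2=U_2~,\quad K_3=U_3-\frac{2\tau}{3}~,\quad K_4=U_4~,\quad z=-\frac{\tau}{3}~.
\label{subs}
\end{equation}
For any of our integrands $f$ we make this substitution and Taylor expand at fixed $U$,
\begin{equation}
\tfrac13\rho f=\sum_{j,n\geq0}f_{jn}(U)\,\tau^j\epsilon^n~.
\label{taylor}
\end{equation}
With $\cD=-\sum_ib_i\,\partial/\partial u_i$ we have $f_{jn}(U)=e^{(1-\tau)\cD/\epsilon}f_{jn}(u)$. So the residue of the simple pole of $I[f]$ is
\begin{equation}
\frac12\sum_{j,n}\int_0^1d\tau\,\frac{\tau^j(1-\tau)^n}{n!}\,\cD^nf_{jn}(u)=\frac12\sum_{j,n}\frac{j!}{(j+n+1)!}\,\cD^nf_{jn}(u)~.
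\end{equation}
As a function of $K_i$ and $z$, $\hat f_i$ is homogeneous of degree $0$, while $m$ and $m_\phi$ have degree $-1$. In both cases the term labelled by $j$ and $n$ is therefore an $L=j+n+1$ loop term. In minimal subtraction the renormalization group functions follow on multiplying the $L$ loop residue by $2L$. Defining
\begin{equation}
\cM[f]=\sum_{j,n\geq0}\frac{j!}{(j+n)!}\,\cD^nf_{jn}(u)
\label{master}
\end{equation}
we obtain, up to $O(1/N^2)$,
\begin{equation}
\frac{du_i}{d\ln\mu}=2\epsilon u_i-2b_i-\frac{\cM[\hat f_i]}{N}~,\qquad
\gamma_m\equiv\frac{d\ln Z_m}{d\ln\mu}=\frac{\cM[m]}{N}~,\qquad
\gamma_\phi=\frac{\alpha g_1^2}{2}+\frac{\cM[m_\phi]}{2N}~.
\label{betau}
\end{equation}
We have restored the one loop contribution of the longitudinal photon, which is not dressed by $\phi$ loops.

To return to the original couplings we use the variables
\begin{gather}
X=-\frac{Ng_1^2}{30}~,\qquad Y=\frac{Ng_2^2}{6}~,\qquad a=\frac{g_3}{g_2}~,\qquad c=\frac{g_4}{g_2}~,\nonumber\\
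\cD=X^2\partial_X+Y^2\partial_Y+(a-6)Y\partial_a+(c-5)X\partial_c~,
\end{gather}
and set $\Omega_i=\cM[\hat f_i]+n_iu_i\cM[m]$. The rescalings leading to (\ref{udef}) imply $\beta_1=g_1\gamma_A$ and $\gamma_\sigma=\gamma_m+\beta_2/g_2$. Hence
\begin{align}
\gamma_A&=X-\frac{15X}{N}\,\Omega_1~,&\gamma_\sigma&=Y+\frac{3Y}{N}\,\Omega_2~,\nonumber\\
\beta_1&=g_1\gamma_A~,&\beta_2&=g_2(\gamma_\sigma-\gamma_m)~,\nonumber\\
\beta_3&=3g_3\gamma_\sigma-g_2^3\,(2N+\Omega_3)~,&\beta_4&=g_4(\gamma_\sigma+2\gamma_A)+g_1^2g_2\left(\tfrac13N-\Omega_4\right).
\label{rgf}
\end{align}
Together with (\ref{mres}) and (\ref{fhat}), equations (\ref{master})--(\ref{rgf}) give every $N^{L-1}$ term of every renormalization group function at $L$ loops.

These series converge. The only denominators which depend on the couplings are
\[
K_1=u_1\left[1-\frac X\epsilon\left(1-\frac{5\tau}{d-1}\right)\right],\qquad K_2=u_2\left[1-\frac{Y}{\epsilon}(1-\tau)\right].
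\]
On the circle $|\epsilon|=\frac54$ the two round brackets have modulus at most one for $0\leq\tau\leq1$. Inside it $\rho$ and the rational functions of $d$ are analytic. Writing the residue as a contour integral on this circle shows that the loop expansion converges for $|X|,|Y|<\frac54$ and any fixed $a$ and $c$.

Through three loops (\ref{master}) reads $\cM[f]=f_{00}+(f_{10}+\cD f_{01})+(f_{20}+\frac12\cD f_{11}+\frac12\cD^2f_{02})$. Evaluating this gives
\begin{align}
\cM[m]&=(6a+4)Y+(300c-100)X+\left(\tfrac{44}3-14a\right)Y^2+\left(\tfrac{7540}3-1180c\right)X^2\nonumber\\
&\quad+\left(\tfrac{803}9-\tfrac{33}2a\right)Y^3+\left(\tfrac{6181}9+159c\right)X^3+\ldots~,\nonumber\\
48\,\Omega_1&=\tfrac{2960}3X+\left(\tfrac{16}3+\tfrac{16}5c^2\right)Y-\tfrac{16}5c^2\,Y^2/X-1808X^2+\left(\tfrac{400}3+\tfrac{284}{15}c-\tfrac{236}{75}c^2\right)XY\nonumber\\
&\quad-\left(\tfrac{56}3+\tfrac{28}3c+\tfrac{72}{25}c^2\right)Y^2+\tfrac{76}{15}c^2\,Y^3/X+\ldots~,\nonumber\\
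\Omega_2&=\tfrac16a^2+10c^2-\left(\tfrac{11}{18}a^2-\tfrac83a-\tfrac19\right)Y-\left(46c^2-\tfrac{200}3c+\tfrac{955}9\right)X\nonumber\\
&\quad-\left(\tfrac1{72}a^2+\tfrac{16}3a-\tfrac{1381}{108}\right)Y^2+\left(\tfrac{749}{30}c^2-\tfrac{590}3c+\tfrac{64265}{108}\right)X^2+\ldots~,\nonumber\\
\Omega_3&=a^3+40c^3-\left(\tfrac72a^3-9a^2-27a-2\right)Y-\left(236c^3-940c^2+810c+530\right)X\nonumber\\
&\quad-\left(\tfrac{11}2a^3-\tfrac{141}2a^2+248a-\tfrac{577}3\right)Y^2+\left(\tfrac{212}5c^3+390c^2-3160c+\tfrac{17495}3\right)X^2+\ldots~,\nonumber\\
6\,\Omega_4&=-\tfrac45(a+2c)c^2\,Y/X+\left(130c+\tfrac{1870}3\right)X+\left(\tfrac43a+\tfrac43c-\tfrac45\right)c^2\,Y^2/X\nonumber\\
&\quad+\left(\tfrac{74}{75}ac^2+\tfrac43ac-7a+\tfrac{296}{75}c^3-4c^2-48c+\tfrac23\right)Y\nonumber\\
&\quad+\left(\tfrac{2836}3c-\tfrac{29903}9\right)X^2+\left(\tfrac{43}{15}a+\tfrac{86}{45}c-\tfrac{212}{15}\right)c^2\,Y^3/X\nonumber\\
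&\quad+\left(\tfrac{31}{45}ac^2-\tfrac{3464}{225}ac+\tfrac{185}9a+\tfrac{62}{15}c^3-\tfrac{5948}{75}c^2+\tfrac{1126}5c+60\right)XY\nonumber\\
&\quad+\left(\tfrac{1994}{1125}ac^2-\tfrac{232}9ac+\tfrac{110}3a+\tfrac{3988}{1125}c^3-\tfrac{5408}{125}c^2+\tfrac{284}3c-\tfrac{685}9\right)Y^2+\ldots~.
\label{omega}
\end{align}
Inserted in (\ref{rgf}) these reproduce the complete one loop results of \cite{Kh,G20}. They also reproduce every $O(N)$ term of the four two loop $\beta$-functions of \cite{G20}, and all fourteen $O(N^2)$ terms of its three loop $\gamma_A$ and $\gamma_\sigma$. None of that information was used in the derivation. The three loop terms of the remaining $\beta$-functions are
\begin{align}
\beta_2^{(3)}&=\frac{N^2}{7776000}\Big[197792g_1^6g_2+45792g_1^6g_4+2570600g_1^4g_2^3-849600g_1^4g_2^2g_4\nonumber\\
&\qquad+107856g_1^4g_2g_4^2-1831000g_2^7+18000g_2^6g_3-1500g_2^5g_3^2\Big]+O(N)~,\nonumber\\
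\beta_3^{(3)}&=\frac{N^2}{2592000}\Big[g_1^4\big(-16795200g_2^3+2570600g_2^2g_3+9100800g_2^2g_4-849600g_2g_3g_4\nonumber\\
&\qquad-1123200g_2g_4^2+107856g_3g_4^2-122112g_4^3\big)\nonumber\\
&\qquad+g_2^4\big(-13848000g_2^3+19237000g_2^2g_3-5652000g_2g_3^2+394500g_3^3\big)\Big]+O(N)~,\nonumber\\
\beta_4^{(3)}&=\frac{N^2}{1944000}\Big[g_1^6\big(1196120g_2-421680g_4\big)+g_1^4\big(108000g_2^3+37000g_2^2g_3+1018010g_2^2g_4\nonumber\\
&\qquad-27712g_2g_3g_4-359412g_2g_4^2+1240g_3g_4^2+35112g_4^3\big)\nonumber\\
&\qquad+g_1^2g_2^2\big(685000g_2^3-330000g_2^2g_3-873000g_2^2g_4+232000g_2g_3g_4\nonumber\\
&\qquad+378876g_2g_4^2-15952g_3g_4^2-35144g_4^3\big)\nonumber\\
&\qquad+g_2^4g_4\big(345250g_2^2-144000g_2g_3-375g_3^2-636000g_2g_4\nonumber\\
&\qquad+129000g_3g_4+57500g_4^2\big)\Big]+O(N)~.
\label{three}
\end{align}
The seven terms which survive at $g_1=g_4=0$ agree with the three loop results of \cite{FGKT} for $2N$ real scalars. The others are new.

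When only one chain of bubbles is present the sum (\ref{master}) is elementary. For a photon chain we first rescale $t\to(d-1)t/5$, which makes $K_1=U_1$, and move the upper limit back to $1/(6\epsilon)$ as before. Then $\cD^nX=n!X^{n+1}$ and $\cD^nY=n!Y^{n+1}$ give
\begin{equation}
\gamma_\phi=\frac{\alpha g_1^2}{2}+\frac{4X}{N}\left[\frac{(d-1)^2\rho}{d}\right]_{\epsilon=X}+\frac YN\left[\frac{(d-4)\rho}{d}\right]_{\epsilon=Y}.
\label{gphi}
\end{equation}
Its $O(N)$ two loop and $O(N^2)$ three loop terms also agree with \cite{G20}. For scalar QED, where $g_2=g_3=g_4=0$, only the term $P/K_1$ of $\hat f_1$ remains, and it has $j=1$. Thus
\begin{equation}
\frac{\beta_1}{g_1}=X-\frac XN\int_0^Xd\epsilon\,\frac{(d-1)^2(d-3)(5d^3+17d^2-266d+496)}{9d(d+2)}\,\rho(\epsilon)
\label{sqed}
\end{equation}
with $d=6-2\epsilon$ in the integrand. Keeping the highest power of $N$ at each order,
\begin{align}
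\beta_1&=-\frac{N}{30}g_1^3-\frac{37N}{108}g_1^5-\frac{113N^2}{5400}g_1^7-\frac{282521N^3}{524880000}g_1^9\nonumber\\
&\quad+\frac{(1598400\zeta_3-1563871)N^4}{251942400000}g_1^{11}+\ldots~.
\end{align}
The first three terms match \cite{G20}. The fourth lies within the scope of \cite{G24}, with which we have not compared it, and the later ones go beyond that work. The nearest singularity of the integrand in (\ref{sqed}) is the pole at $d=-1$. So the radius of convergence is $N|g_1^2|=105$, and there is no singularity for real $g_1$.

We turn finally to the $\CP(N)$ fixed point. At leading order it lies at $v_i=0$, which is $X=Y=\epsilon$, $a=6$ and $c=5$. Requiring that (\ref{bare}) be independent of $\mu$ shows that the $O(1/N)$ term of $du_i/d\ln\mu$ can also be written as $-2\epsilon(1-v\cdot\partial_u)\cK I[\hat f_i]/N$. Since $\hat f_i$ is homogeneous of degree zero in $v$ and $t$,
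\begin{equation}
(1-v\cdot\partial_u)\,I[\hat f_i]=\rho\int_0^{1/(6\epsilon)}dt\,\partial_t(t\hat f_i)=\frac{\rho}{6\epsilon}\,\hat f_i\Big|_{t=1/(6\epsilon)}~.
\end{equation}
The regular part $R=I-\cK I$ drops out of the stability matrix, because $\partial_j(1-v\cdot\partial_u)R=-v\cdot\partial_u\,\partial_jR$ vanishes at $v=0$. The leading order stability matrix is the constant $2\epsilon\,\delta_{ij}$, so the $O(1/N)$ shift of the fixed point does not contribute either. The critical slopes are therefore the eigenvalues of
\begin{equation}
\omega_{ij}=(6-d)\,\delta_{ij}+\frac{d\,\eta_1}{2(d-4)N}\,\Xi_{ij}~,\qquad
\Xi_{ij}=\left[n_im\,\delta_{ij}-\frac{\partial f_i}{\partial K_j}\right]_{v=0,\ t=1}.
\label{slope}
\end{equation}
Here $\eta_1=4(d-4)\epsilon\rho/d$ is the usual leading coefficient of $\eta$ in the $O(N)$ model, and the derivatives are taken at fixed $t$. At $v=0$ and $t=1$ we have $K_i=(-1/(d-1),\,1,\,2(d-3),\,-1)$, $\lambda_1=\lambda_2=\epsilon$ and $m=2d(d-1)(d-2)$. From (\ref{fres}) we find $\Xi_{13}=\Xi_{14}=\Xi_{23}=\Xi_{24}=0$ and
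\begin{align}
\Xi_{11}&=\frac{(d-6)(d-1)^2(5d^4-22d^3-11d^2+94d+24)}{18d(d+2)}~,\nonumber\\
\Xi_{12}&=\frac{(d-6)(d-5)(d+1)(d^2+14d-24)}{18d(d+2)}~,\nonumber\\
\Xi_{21}&=\frac{(d-1)^3(d+1)(d^2+14d-24)}{6d}~,\qquad
\Xi_{22}=\frac{(d-1)(23d^3-51d^2+58d-120)}{6d}~,\nonumber\\
\Xi_{31}&=-4(d-1)^3(d+1)(d+3)~,\qquad\Xi_{32}=4(d-3)(d^2-1)~,\nonumber\\
\Xi_{33}&=6(d-1)(d^2-3d+3)~,\qquad\Xi_{34}=12(d-1)^3(d+1)~,\nonumber\\
\Xi_{41}&=-\frac{(d-1)^2(d-4)(d+1)(3d^2+5d-36)}{3d}~,\qquad
\Xi_{42}=-\frac{(d-4)(d+1)(3d^2+d-36)}{3d}~,\nonumber\\
\Xi_{43}&=\frac{(d-4)^2(d+1)}{2d}~,\qquad\Xi_{44}=(d-1)(d^3-4d^2-7d+40)~.
\label{Xi}
\end{align}
The matrix is block triangular. The dimensions $\Delta=d+\omega$ of the four operators are thus
\begin{equation}
\Delta=6+\frac{d\,\eta_1}{4(d-4)N}\left[\Xi_{ii}+\Xi_{jj}\pm\sqrt{(\Xi_{ii}-\Xi_{jj})^2+4\,\Xi_{ij}\Xi_{ji}}\,\right]+O\!\left(\frac1{N^2}\right)
\end{equation}
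with $(i,j)=(1,2)$ or $(3,4)$. Near six dimensions the leading terms of $N(\Delta-6)$ are $-620\epsilon^2$ and $2800\epsilon$ for the first block, and $1680\epsilon$ and $4200\epsilon$ for the second.

There are several checks which hold for all $d$. The same homogeneity argument applied to $\gamma_m$, together with (\ref{gphi}), gives
\begin{equation}
\Delta_\sigma=2+\frac{d^2(d-1)(d-2)}{d-4}\frac{\eta_1}{N}~,\qquad
\Delta_\phi=\frac d2-1+\left[\frac14+\frac{(d-1)^2}{d-4}\right]\frac{\eta_1}{N}
\end{equation}
in the Landau gauge. These are the exponents of \cite{VN}, as quoted in \cite{Kh}. Next, an anomalous dimension matrix is symmetric with respect to the two point function metric, so one expects $\Xi_{12}$ and $\Xi_{21}$ to have common zeros. They do share the factor $(d+1)(d^2+14d-24)$, although they arise from different parts of section 3. In addition, dropping the photon from (\ref{slope}) gives two dimensions whose expansions agree through $O(\epsilon^3)$ with those of the cubic operators in \cite{FGKT}. Lastly, the third and fourth rows of (\ref{Xi}) check the arithmetic of the new terms in (\ref{three}). Differentiating the three loop photon terms of $\Omega_3$, and the three loop terms of $\Omega_4$, at the fixed point reproduces the $\epsilon^3$ terms of the corresponding entries of (\ref{slope}).

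\section{Discussion.}

We have found the renormalization group functions of the six dimensional $\CP(N)$ theory to all loop orders at the first subleading order in $1/N$, for arbitrary values of its four couplings. The whole result is encoded in the six rational functions (\ref{mres}) and (\ref{fhat}) and one ratio of $\Gamma$-functions. Since $\rho$ is the only transcendental ingredient, the coefficients at this order are polynomials in the $\zeta_n$ with rational coefficients. They provide a check on any future computation for (\ref{lag}), whatever its loop order. The matrix (\ref{Xi}) supplies at $O(1/N)$ the critical slopes whose absence was pointed out in \cite{G20}. It applies for generic $d$. In special dimensions other operators become degenerate with the $O_i$, as the square of the stress tensor does at $d=3$, and we have not analysed that mixing.

To complete $\beta_2$, $\beta_3$ and $\beta_4$ at three loops one still needs their $O(N)$ and $N$ independent terms. These involve two and three force field loops respectively and lie outside the present calculation. The eight dimensional Lagrangian written down in \cite{G20} looks more accessible. Treating it in the same way would require the expansion of section 3 to dimension eight, together with the additional soft operators of that dimension.

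\begin{thebibliography}{99}
\bibitem{FGK} L. Fei, S. Giombi and I.R. Klebanov, {\it Critical $O(N)$ models in $6-\epsilon$ dimensions}, arXiv:1404.1094.
\bibitem{FGKT} L. Fei, S. Giombi, I.R. Klebanov and G. Tarnopolsky, {\it Three loop analysis of the critical $O(N)$ models in $6-\epsilon$ dimensions}, arXiv:1411.1099.
\bibitem{Kh} H. Khachatryan, {\it Higher derivative gauge theory in $d=6$ and the $\CP^{(N_f-1)}$ NLSM}, arXiv:1907.11448.
\bibitem{G20} J.A. Gracey, {\it Six dimensional ultraviolet completion of the $\CP(N)$ $\sigma$ model at two loops}, Liverpool preprint LTH 1232 (2020).
\bibitem{VN} A.N. Vasil'ev and M.Yu. Nalimov, Theor. Math. Phys. {\bf 56} (1983), 643.
\bibitem{KP} M. Kompaniets and A. Pikelner, Phys. Lett. {\bf B817} (2021), 136331.
\bibitem{BGKS} M. Borinsky, J.A. Gracey, M.V. Kompaniets and O. Schnetz, Phys. Rev. {\bf D103} (2021), 116024.
\bibitem{G24} J.A. Gracey, {\it Four loop renormalization in six dimensions using Forcer}, Phys. Rev. {\bf D110} (2024), 045015, arXiv:2405.00413.
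\bibitem{PP} A. Palanques-Mestre and P. Pascual, Commun. Math. Phys. {\bf 95} (1984), 277.
\bibitem{FJJ} P.M. Ferreira, I. Jack and D.R.T. Jones, hep-ph/9702304.
\bibitem{ADSTW} O. Antipin, N.A. Dondi, F. Sannino, A.E. Thomsen and Z.-W. Wang, arXiv:1803.09770.
\bibitem{ABD} T. Alanne, S. Blasi and N.A. Dondi, arXiv:1904.05751.
\bibitem{NSVZ} V.A. Novikov, M.A. Shifman, A.I. Vainshtein and V.I. Zakharov, Fortsch. Phys. {\bf 32} (1984), 585.
\bibitem{CR} M. Campostrini and P. Rossi, hep-lat/9305007.
\bibitem{Br} D.J. Broadhurst, hep-th/9909185.
\bibitem{Sm} V.A. Smirnov, Commun. Math. Phys. {\bf 134} (1990), 109.
\bibitem{St} M.J. Strassler, Nucl. Phys. {\bf B385} (1992), 145.
\bibitem{Sch} C. Schubert, Phys. Rept. {\bf 355} (2001), 73.
\end{thebibliography}

\end{document}
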